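\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cones of surfaces in positive characteristic]
{Cones of surfaces on supersingular abelian fourfolds
and Grothendieck's question on nef cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


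\begin{abstract}
Grothendieck asked whether two nef classes of complementary
codimension always have nonnegative intersection number.
Debarre, Ein, Lazarsfeld and Voisin gave a negative answer over $\C$
by computing the cones of cycles on certain abelian varieties.
Their method rests on the positivity of differential forms,
which is not available in characteristic $p$.
We determine the pseudoeffective cone and the nef cone of surfaces
on a supersingular abelian fourfold.
The first is generated by abelian surfaces, and both are governed by
the configuration of the 27 lines.
We deduce that Grothendieck's question has a negative answer over
every algebraically closed field, in every codimension $c$ with
$2 \leq c \leq \dim X - 2$.
In place of differential forms we use the Hodge index theorem
for surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

Let $k$ be an algebraically closed field,
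and $X$ a smooth projective variety of dimension $n$ over $k$.
Let $N^c(X)$ be the real vector space of cycles of codimension $c$
modulo numerical equivalence.
The {\it pseudoeffective cone} $\Psef^c(X) \subset N^c(X)$ is
the closed convex cone generated by the classes of subvarieties.
The {\it nef cone} $\Nef^c(X) \subset N^c(X)$ is the dual of
$\Psef^{n-c}(X)$ for the intersection pairing.

The following question goes back to a letter from Grothendieck
to Mumford of 1964, which is quoted in \cite{DELV}, \S 2.

\begin{ques}[Grothendieck]
\label{Question}
Is $\alpha \cdot \beta \geq 0$ for all $\alpha \in \Nef^c(X)$ and
$\beta \in \Nef^{n-c}(X)$?
Equivalently, is every class in $\Nef^c(X)$ pseudoeffective?
\end{ques}

We answer it in positive characteristic by computing both cones
on supersingular abelian fourfolds.
An abelian variety is called {\it supersingular} if it is isogenous
to a power of a supersingular elliptic curve.

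\begin{thm}
\label{MainTheorem}
Let $A$ be a supersingular abelian variety of dimension $4$ over
an algebraically closed field of characteristic $p > 0$.
\begin{enumerate}
\item $\Psef^2(A)$ is the closed convex cone generated by
  the classes of the abelian surfaces contained in $A$.
\item A class $\alpha \in N^2(A)$ is nef if and only if
  $\alpha \cdot H^2 \geq 0$ for every ample divisor $H$.
\item There exist $\alpha_+, \alpha_- \in \Nef^2(A)$ with
  $\alpha_+ \cdot \alpha_- < 0$.
\end{enumerate}
\end{thm}

Proposition \ref{PreciseForm} gives a more explicit description.
The space $N^2(A)$ has dimension 70, and the group $\GL_4(\HH)$
acts on it, where $\HH$ denotes Hamilton's quaternions.
Each of the two cones is the closure of the union of the translates of
a polyhedral cone of dimension 7.
For $\Psef^2(A)$, this polyhedral cone has 27 generators,
which correspond to the lines on a cubic surface.

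In Theorem \ref{TheoremArbitrary}, we extend the third assertion to
the powers $E^n$ of an arbitrary elliptic curve $E$
and to all $c$ with $2 \leq c \leq n-2$.
No other codimension is possible, by the first item below.

The earlier results on Question \ref{Question} include the following.
\begin{enumerate}
\item For $c = 1$ and $c = n-1$, the answer is affirmative in every
  characteristic, because a nef divisor is a limit of ample ones
  (\cite{Kleiman1}).
\item The answer is affirmative for smooth projective spherical
  varieties over $\C$ (\cite{Li}).
\item Let $E$ be a complex elliptic curve with complex multiplication.
  Debarre, Ein, Lazarsfeld and Voisin identified $\Psef^c(E^n)$ and
  $\Nef^c(E^n)$ with the cones of strongly and weakly positive
  $(c,c)$-forms. This gave the first negative answer
  (\cite{DELV}, Theorem A).
\item They also treated the square of a very general principally
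  polarized complex abelian surface (\cite{DELV}, Theorem B).
  Rempel found nef classes which are not pseudoeffective on powers of
  very general principally polarized complex abelian varieties
  (\cite{Rempel}, Proposition 4.9).
\item Ottem found such a class on the variety of lines of
  a very general complex cubic fourfold (\cite{Ottem}).
\end{enumerate}

We know of no earlier counterexample in positive characteristic.
One cannot simply reduce the complex examples modulo $p$:
a subvariety of the special fiber need not lift, so there is no
formal reason for a nef class to remain nef.

Theorem \ref{MainTheorem} is a counterpart of \cite{DELV}, Theorem A.
Over $\C$, the class of a surface $Z$ in an abelian variety is
the average of the tangent planes of $Z$, and this gives
the required decomposition at once.
We obtain a decomposition from the quadratic form
$H \mapsto Z \cdot H^2$ on $N^1(A)$.
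By the Hodge index theorem, it has only one positive eigenvalue.
After a small perturbation, we diagonalize it by an element of
$\GL_4(\HH)$ in a fixed basis consisting of a polarization and
27 other classes.
The Hodge index theorem then becomes a system of 27 linear
inequalities, and these force the class of $Z$ into the cone
generated by abelian surfaces.
The Hodge index theorem was used to constrain the classes of
irreducible subvarieties by Huh and by Babaee-Huh
(\cite{Huh}, \cite{BabaeeHuh}).
The origins of our linear algebra are given in
Remark \ref{RemarkCartan} and Remark \ref{RemarkScaling}.

The nef classes can be written down explicitly.

\begin{ex}
\label{Example}
Let $E$ be an elliptic curve over $k$ with origin $o$, and
$z_1,\ldots,z_4 : E^4 \to E$ the projections. Put
$$ \theta_i = z_i^{\ast}(o), \qquad
   \eta_{ij} = (z_i + z_j)^{\ast}(o) - \theta_i - \theta_j
   \quad (i < j), $$
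and
\begin{align*}
\alpha_+ &= 2\theta_1\theta_2 + 2\theta_3\theta_4
   + \theta_1\theta_4 + \theta_2\theta_3 - \eta_{14}\eta_{23}, \\
\alpha_- &= 2\theta_1\theta_3 + 2\theta_2\theta_4
   + \theta_1\theta_4 + \theta_2\theta_3 + \eta_{14}\eta_{23}.
\end{align*}
We shall see that $\alpha_+$ and $\alpha_-$ are nef, and that
$\alpha_+ \cdot \alpha_- = -2$.
These cycles are defined over any field of definition of $E$,
so there are examples over every prime field.
\end{ex}

\begin{rem}
Fulger and Lehmann introduced the pliant cone and asked for its
description on abelian varieties other than those of \cite{DELV}
(\cite{FulgerLehmann}).
It contains the products of ample divisors and is contained in
the pseudoeffective cone.
Hence, on a supersingular fourfold, the pliant cone in codimension 2
equals $\Psef^2(A)$ by Theorem \ref{MainTheorem}, 2.
We do not determine $\Psef^2(E^4)$ for an ordinary curve $E$,
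nor the cones of supersingular abelian varieties of dimension $\geq 5$.
\end{rem}

\section{Cycles and quadratic forms}
\label{SectionForms}

In this section, we attach to a surface in $E^4$ a quadratic form on
a space of Hermitian matrices.

\subsection{Hermitian matrices}

Let $F$ be $\R$ or $\HH$.
The case $F = \R$ is needed only in \S \ref{SectionArbitrary}.
For a matrix $x$ over $F$, we write $x^{\dagger}$ for its conjugate
transpose, and $\tr x$ for the real part of its trace,
so that $\tr(xy) = \tr(yx)$.
Let $\Herm_n(F)$ be the real vector space of Hermitian matrices of
size $n$, and $\cP \subset \Herm_4(F)$ the cone of positive
semidefinite matrices.
By the spectral theorem, $\cP$ consists of the sums of matrices
$vv^{\dagger}$ with $v \in F^4$.
For a Hermitian matrix $x$ with eigenvalues $t_i$, we put
$$ \sigma(x) := (\tr x)^2 - \tr(x^2) = 2 \sum_{i<j} t_i t_j. $$
For a quadratic form $Q$, we denote by $Q(x,y)$ the symmetric bilinear
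form with $Q(x,x) = Q(x)$.

\begin{defn}
Let $\cQ(F)$ be the space of real quadratic forms $Q$ on $\Herm_4(F)$
such that $Q(vv^{\dagger}) = 0$ for all $v \in F^4$.
We call $Q \in \cQ(F)$ {\it Lorentzian} if $Q \geq 0$ on $\cP$ and
$Q$ has at most one positive eigenvalue.
\end{defn}

The name follows \cite{BrandenHuh}.
The group $\GL_4(F)$ acts on $\cQ(F)$ by
$(g \cdot Q)(x) = Q(g^{\dagger} x g)$,
and it preserves the set of Lorentzian forms.
Let $U = \{ g : g^{\dagger} g = 1 \}$ be its unitary subgroup.

Suppose that $Q \in \cQ(F)$ is nonnegative on $\cP$.
Since $2Q(vv^{\dagger}, ww^{\dagger}) = Q(vv^{\dagger} + ww^{\dagger})$,
we have
\begin{equation}
\label{Bilinear}
Q(x,y) \geq 0 \qquad \text{for all } x,y \in \cP.
\end{equation}
It follows that $0 \leq Q(x,y) \leq Q(1)$ if $x, y, 1-x, 1-y \in \cP$.
Hence $Q(1) > 0$ unless $Q = 0$.

\begin{lem}
\label{LemmaDimension}
$\dim \cQ(\R) = 20$ and $\dim \cQ(\HH) = 70$.
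\end{lem}

\begin{proof}
The quadratic forms on $\Herm_4(\R)$ form a space of dimension 55.
The map $Q \mapsto Q(vv^{\dagger})$ sends it onto the space of quartic
forms in four variables, which has dimension 35.

For $F = \HH$, regard $\HH^4$ as $\C^8$ by right multiplication.
Then $\Herm_4(\HH)$ is a real form of $\bigwedge^2 \C^8$, with
$vv^{\dagger}$ corresponding to $v \wedge v\mathbf{j}$.
Since $v \mapsto v\mathbf{j}$ is antilinear and bijective,
a complex quadratic form vanishes on all $v \wedge v\mathbf{j}$
if and only if it vanishes on all $v \wedge w$.
Such forms are the Pl\"ucker quadrics, and they form the space
$\bigwedge^4 (\C^8)^{\ast}$ of dimension 70.
\end{proof}

For a $4 \times 2$ matrix $h$ over $\HH$, we define
$q_h \in \cQ(\HH)$ by
$$ q_h(x) := \sigma(h^{\dagger} x h). $$

\begin{defn}
Let $\cC \subset \cQ(\HH)$ be the convex cone generated by
the forms $q_h$.
\end{defn}

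This is a cone of strongly positive forms in the quaternionic sense
(compare \cite{AleskerVerbitsky}).
It is stable under $\GL_4(\HH)$ because $g \cdot q_h = q_{gh}$.

On $\Herm_2(\HH)$ we have $\sigma(y) = 2(y_{11}y_{22} - |y_{12}|^2)$,
whose zeros are the matrices $\pm vv^{\dagger}$.
Therefore every quadratic form on $\Herm_2(\HH)$ vanishing on
all $vv^{\dagger}$ is a multiple of $\sigma$.
In particular, for $m \in \GL_2(\HH)$, the form
$\sigma(m^{\dagger} y m)$ is a positive multiple of $\sigma(y)$.
Thus, if $h$ has rank 2, we may make its columns orthonormal,
and $q_h$ is a positive multiple of
$$ q_e(x) := (\tr ex)^2 - \tr(exex), $$
where $e$ is the orthogonal projector onto the image of $h$.
If $h$ has rank $\leq 1$, then $q_h = 0$.
The forms $q_e$ make up a compact set on which $q_e(1) = 2$.
Hence $\cC$ is closed.

\subsection{Cycles on $E^4$}

Let $E$ be an elliptic curve over $k$.
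The algebra $\End(E) \otimes \R$ is $\R$, $\C$ or $\HH$, and it is
$\HH$ exactly when $E$ is supersingular.
The product polarization $\theta$ of $E^n$ gives an isomorphism
$$ \Herm_n(\End(E) \otimes \R) \longrightarrow N^1(E^n),
   \qquad x \mapsto [x], $$
with the following properties (\cite{Mumford}, \S\S 20--22).
We have $[1] = \theta$.
We have $h^{\ast}[x] = [h^{\dagger} x h]$ for a homomorphism
$h : E^m \to E^n$.
The class $[x]$ is nef if and only if $x$ is positive semidefinite.

Let $F = \R$, or let $F = \HH$ and $E$ be supersingular.
For $\xi \in N^2(E^4)$, we put
$$ Q_{\xi}(x) := \xi \cdot [x]^2, \qquad x \in \Herm_4(F). $$
If $v$ has entries in $\End(E)$, then $[vv^{\dagger}]$ is the pullback
of a point by $v^{\dagger} : E^4 \to E$, so $[vv^{\dagger}]^2 = 0$.
By homogeneity and continuity, this holds for all $v \in F^4$.
Hence $Q_{\xi} \in \cQ(F)$.

\begin{lem}
\label{LemmaHodgeIndex}
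If $Z \subset E^4$ is an irreducible surface,
then $Q_Z$ is Lorentzian.
\end{lem}

\begin{proof}
Let $\nu : Z' \to Z$ be a resolution of singularities
(\cite{Lipman}). Then $Q_Z(x) = (\nu^{\ast}[x])^2$.
This is nonnegative if $[x]$ is nef.
By the Hodge index theorem (\cite{Hartshorne}, V, 1.9),
the intersection form on $N^1(Z')$ has exactly one positive eigenvalue.
So $Q_Z$ has at most one.
\end{proof}

With the notation of Example \ref{Example}, we have
$[x] = \sum_i x_{ii}\theta_i + \sum_{i<j} x_{ij}\eta_{ij}$
for $x \in \Herm_4(\R)$.
Expanding $[vv^{\dagger}]^2 = 0$ for $v \in \R^4$, we get
\begin{equation}
\label{Relations}
\begin{gathered}
\theta_i^2 = \theta_i\eta_{ij} = \theta_j\eta_{ij} = 0, \qquad
\eta_{ij}^2 = -2\theta_i\theta_j, \\
\eta_{12}\eta_{34} + \eta_{13}\eta_{24} + \eta_{14}\eta_{23} = 0.
\end{gathered}
\end{equation}
Since $\theta_1\theta_2\theta_3\theta_4 = 1$, these relations give
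\begin{equation}
\label{Negative}
\alpha_+ \cdot \alpha_-
  = (\theta_1\theta_4 + \theta_2\theta_3)^2 - \eta_{14}^2\eta_{23}^2
  = 2 - 4 = -2.
\end{equation}

\section{The 27 involutions}
\label{SectionInvolutions}

We identify $\R^4$ with $\HH$ by the basis
$1, \mathbf{i}, \mathbf{j}, \mathbf{k}$.
Let $I_1, I_2, I_3$ (resp.\ $J_1, J_2, J_3$) be the real matrices of
left (resp.\ right) multiplication by
$\mathbf{i}, \mathbf{j}, \mathbf{k}$.
Let $K_1, K_2, K_3 \in M_4(\HH)$ be the scalar matrices
$\mathbf{i}, \mathbf{j}, \mathbf{k}$.
These nine matrices are skew-Hermitian with square $-1$.
Two distinct members of one triple anticommute, and their product is
the third member up to sign.
Members of different triples commute.

Put $I_0 = J_0 = K_0 = 1$.
For $F = \HH$, we call the 64 matrices $I_iJ_jK_l$
$(0 \leq i,j,l \leq 3)$ {\it monomials}.
For $F = \R$, the monomials are the 16 matrices $I_iJ_j$.
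Together with their negatives, they form a finite subgroup
$\Gamma \subset U$.
A monomial $u \neq 1$ anticommutes with some other monomial,
so $\tr u = 0$.
Hence the monomials are an orthonormal basis of $M_4(F)$ for
the inner product $\frac{1}{4}\tr(x^{\dagger}y)$.
Each of them is Hermitian or skew-Hermitian.
The Hermitian monomials other than $1$ are the involutions
$$ \Sigma(\HH) = \{ I_iJ_j,\ J_jK_l,\ K_lI_i \}, \qquad
   \Sigma(\R) = \{ I_iJ_j \} \qquad (1 \leq i,j,l \leq 3). $$
There are 27 and 9 of them, respectively,
and they generate the algebra $M_4(F)$.
We represent quadratic forms on $\Herm_4(F)$ by their matrices in
the basis $\{1\} \cup \Sigma(F)$. The inner product
$$ \langle Q, Q' \rangle
   := \sum_{a,b \in \{1\} \cup \Sigma(F)} Q(a,b)\,Q'(a,b) $$
on $\cQ(F)$ is invariant under $U$.

Let $W$ be the space of vectors $r = (r_a)_{a \in \Sigma(\HH)}$
of the form
\begin{equation}
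\label{DefinitionW}
r_{I_iJ_j} = \lambda_i - \mu_j, \qquad
r_{J_jK_l} = \mu_j - \nu_l, \qquad
r_{K_lI_i} = \nu_l - \lambda_i,
\end{equation}
where each of $\lambda, \mu, \nu \in \R^3$ has coordinate sum zero.
The triple $(\lambda,\mu,\nu)$ is determined by $r$, so $\dim W = 6$.
For $t \in \R$ and $r \in W$, let $D_{t,r}$ be the diagonal form with
$$ D_{t,r}(1) = 3t, \qquad
   D_{t,r}(a) = r_a - t \quad (a \in \Sigma(\HH)). $$
These forms make up a space $\cD(\HH)$ of dimension 7.
Their restrictions to $\Herm_4(\R)$ make up a space $\cD(\R)$ of
dimension 5, with coordinates $t, \lambda, \mu$.

Let $s \in \Herm_4(\HH)$ satisfy $s^2 = 1$ and $\tr s = 0$.
Then $e = (1+s)/2$ and $1-e$ are projectors of rank 2.
We put $d_s := q_e + q_{1-e} \in \cC$.
By expansion,
\begin{align}
\label{Sum}
d_s(x) &= \tfrac{1}{2}
  \big( (\tr x)^2 + (\tr sx)^2 - \tr(x^2) - \tr(sxsx) \big), \\
\label{Difference}
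q_e(x) - q_{1-e}(x) &= (\tr x)(\tr sx) - \tr(sx^2).
\end{align}
For $a \in \Sigma(\HH)$, formula (\ref{Sum}) gives
\begin{equation}
\label{Vertices}
d_a = \tfrac{4}{3} D_{1,w^a}, \qquad
w^a_b =
\begin{cases}
4  & \text{if } b = a, \\
-2 & \text{if } b \neq a \text{ and } ab = ba, \\
1  & \text{if } ab = -ba.
\end{cases}
\end{equation}
Put $\varepsilon_1 = (2,-1,-1)$, $\varepsilon_2 = (-1,2,-1)$,
$\varepsilon_3 = (-1,-1,2)$.
For $a = I_iJ_j$, $J_jK_l$, $K_lI_i$, the vector $w^a$ is given by
(\ref{DefinitionW}) with $(\lambda,\mu,\nu)$ equal to
\begin{equation}
\label{Coordinates}
(\varepsilon_i, -\varepsilon_j, 0), \qquad
(0, \varepsilon_j, -\varepsilon_l), \qquad
(-\varepsilon_i, 0, \varepsilon_l),
\end{equation}
respectively.
So the vectors $w^a$ span $W$ and have sum zero,
and the 27 forms $d_a$ span $\cD(\HH)$.
In particular $\cD(\HH) \subset \cQ(\HH)$,
and by restriction $\cD(\R) \subset \cQ(\R)$.

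We call $D \in \cD(F)$ {\it regular} if the numbers $D(a)$,
$a \in \Sigma(F)$, are distinct from each other and from $-D(1)$.
By (\ref{Vertices}), each of these conditions removes a proper
subspace. Hence the regular forms are dense in $\cD(F)$.

For a monomial $u$, let $\partial_u Q \in \cQ(F)$ be the derivative of
$\exp(tu) \cdot Q$ at $t = 0$. Explicitly,
$$ (\partial_u Q)(x,y)
   = Q(u^{\dagger}x + xu,\, y) + Q(x,\, u^{\dagger}y + yu). $$

\begin{lem}
\label{LemmaDecomposition}
For a regular $D \in \cD(F)$, there is an orthogonal decomposition
$$ \cQ(F) = \cD(F) \oplus \bigoplus_{u \neq 1} \R\, \partial_u D, $$
where $u$ runs over the monomials.
If $u \in \Sigma(F)$, then $\R\,\partial_u D$ is the only summand on
which the entry $Q(1,u)$ does not vanish identically.
\end{lem}

\begin{proof}
For monomials $a$ and $u$, the matrix $u^{\dagger}a + au$ is a multiple
of $au$. Since $D$ is diagonal, $(\partial_u D)(a,b) = 0$ unless
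$ab = \pm u$. Hence the summands are mutually orthogonal.

If $u \in \Sigma(F)$, then
$(\partial_u D)(1,u) = 2D(u) + 2D(1) \neq 0$.
If $u$ is skew-Hermitian, choose $a \in \Sigma(F)$ which anticommutes
with $u$, and put $b = au$.
Up to sign, $b$ is an element of $\Sigma(F)$ other than $a$, and
$(\partial_u D)(a,b) = 2D(b) - 2D(a) \neq 0$.

Thus the right hand side has dimension $7 + 63$ for $F = \HH$,
and $5 + 15$ for $F = \R$.
We conclude by Lemma \ref{LemmaDimension}.
\end{proof}

By this proof, the orthogonal projection $\pi : \cQ(F) \to \cD(F)$
deletes the off-diagonal entries.
It is also the average over $\Gamma$, because for distinct monomials
$a,b$ some element of $\Gamma$ anticommutes with $ab$.

We call $Q \in \cQ(F)$ {\it balanced} if $Q(1,x) = 0$ whenever
$\tr x = 0$. This condition is invariant under $U$.

\begin{lem}
\label{LemmaDiagonal}
Let $Q \in \cQ(F)$ be balanced, and $D \in \cD(F)$ regular.
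If $Q'$ minimizes $\langle \,\cdot\,, D \rangle$ on the compact
orbit $U \cdot Q$, then $Q' \in \cD(F)$.
\end{lem}

\begin{proof}
For a skew-Hermitian monomial $u$, we have $\exp(tu) \in U$.
Hence
$\langle Q', \partial_u D \rangle = -\langle \partial_u Q', D \rangle = 0$.
For $u \in \Sigma(F)$, we have $Q'(1,u) = 0$.
By Lemma \ref{LemmaDecomposition}, the component of $Q'$ along
$\partial_u D$ vanishes in both cases.
\end{proof}

\begin{lem}
\label{LemmaConvexity}
Both $\pi(\cC)$ and $\cC \cap \cD(\HH)$ are equal to the convex cone
generated by the 27 forms $d_a$.
\end{lem}

\begin{proof}
Since $d_a \in \cC \cap \cD(\HH) \subset \pi(\cC)$, it suffices to show
that each $\pi(q_e)$ lies in this cone.
Put $s = 2e - 1$.
The right hand side of (\ref{Difference}) vanishes at every Hermitian
monomial, so $\pi(q_e) = \frac{1}{2}\pi(d_s)$.
By (\ref{Sum}), $d_s(1,x) = \tr x$. Hence $d_s$ is balanced.

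Let $D \in \cD(\HH)$ be regular.
We have $g \cdot d_s = d_{gsg^{\dagger}}$ for $g \in U$.
By Lemma \ref{LemmaDiagonal}, the minimum of
$\langle \,\cdot\,, D \rangle$ on $U \cdot d_s$ is attained at
a diagonal form $d_{s'}$.
Consider $d_{s'}$ on the space of Hermitian matrices of trace zero.
By (\ref{Sum}), $s'$ is an eigenvector with positive eigenvalue,
and on the orthogonal complement of $s'$ we have
$$ d_{s'}(x) = -\tfrac{1}{4} \tr \big( (x + s'xs')^2 \big) \leq 0. $$
So $\R s'$ is the only eigenspace with positive eigenvalue.
As $d_{s'}$ is diagonal, $s' = \pm a$ for some $a \in \Sigma(\HH)$,
and $d_{s'} = d_a$. Therefore
$$ \langle \pi(d_s), D \rangle = \langle d_s, D \rangle
   \geq \min_{a} \langle d_a, D \rangle. $$
By density, this holds for all $D \in \cD(\HH)$.
Hence $\pi(d_s)$ is in the convex hull of the $d_a$.
\end{proof}

\begin{rem}
\label{RemarkCartan}
The linear forms (\ref{DefinitionW}) are the weights of a
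27-dimensional representation of $E_6$.
Thus $\Sigma(\HH)$ may be identified with the set of lines on a smooth
cubic surface, in such a way that two distinct lines meet exactly when
the involutions commute
(see \cite{Manivel} for related models of this configuration).
Lemma \ref{LemmaDiagonal} amounts to the conjugacy of Cartan subspaces
for the symmetric pair $(\mathfrak{e}_6, \mathfrak{sp}(4))$
if $F = \HH$, and to the Singer-Thorpe normal form of Einstein
curvature tensors if $F = \R$ (\cite{SingerThorpe}).
The proof by critical points is Hunt's (\cite{Hunt}).
Lemma \ref{LemmaConvexity} is an instance of Kostant's convexity
theorem (\cite{Kostant}).
We do not use these identifications.
\end{rem}

\section{Proof of Theorem \ref{MainTheorem}}
\label{SectionProof}

For an isogeny $\varphi$, both $\varphi_{\ast}\varphi^{\ast}$ and
$\varphi^{\ast}\varphi_{\ast}$ act on numerical classes as
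multiplication by $\deg \varphi$, since translations act trivially.
Hence $\varphi^{\ast}$ identifies the pseudoeffective, nef and ample
cones, and the rays spanned by abelian surfaces.
So we may assume that $A = E^4$ with $E$ supersingular.
We fix an isomorphism $\End(E) \otimes \R \cong \HH$, and put
$$ \delta_a := \tfrac{1}{4} \big( \theta^2 + [a]^2 \big) \in N^2(A)
   \qquad (a \in \Sigma(\HH)). $$
Let $\Delta \subset N^2(A)$ be the span of these 27 classes.
In view of (\ref{Negative}), Theorem \ref{MainTheorem} follows from
the next proposition.

\begin{prop}
\label{PreciseForm}
The map $\xi \mapsto Q_{\xi}$ is an isomorphism
$N^2(A) \to \cQ(\HH)$. We let $\GL_4(\HH)$ act on $N^2(A)$ through it.
\begin{enumerate}
\item $\Psef^2(A)$ corresponds to $\cC$. It is the closed convex cone
  generated by the abelian surfaces in $A$.
\item A class $\xi$ is nef if and only if $Q_{\xi} \geq 0$ on $\cP$.
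\item We have $\dim \Delta = 7$ and
  \begin{align*}
  \Psef^2(A) \cap \Delta &= \sum_{a} \R_{\geq 0}\, \delta_a, \\
  \Nef^2(A) \cap \Delta
    &= \{ \xi \in \Delta : \xi \cdot \delta_a \geq 0
          \text{ for all } a \}.
  \end{align*}
  Here $\delta_a^2 = 2$, and for $a \neq b$ the number
  $\delta_a \cdot \delta_b$ is $0$ if $ab = ba$ and $1$ if $ab = -ba$.
\item Both cones are stable under $\GL_4(\HH)$, and every class in
  the interior of either cone has a translate in $\Delta$.
\item The classes $\alpha_{\pm}$ of Example \ref{Example} are nef.
\end{enumerate}
\end{prop}

\begin{proof}
The self-intersection on $N^1(E^2) = \Herm_2(\HH)$ vanishes on
all $vv^{\dagger}$ and takes the value 2 at $\theta$.
So it is equal to $\sigma$.
By the projection formula, for a homomorphism $h : E^2 \to A$ with
finite kernel, the form attached to the cycle $h_{\ast}(E^2)$ is $q_h$.
This cycle is a positive multiple of an abelian surface,
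and every abelian surface in $A$ arises in this way.
The rational multiples of such $h$ are dense among the $4 \times 2$
matrices over $\HH$.
Therefore the forms attached to abelian surfaces generate $\cC$ as
a closed convex cone.

The span of $\cC$ contains $\cD(\HH)$ and is stable under
$\GL_4(\HH)$. By Lemma \ref{LemmaDecomposition}, it is $\cQ(\HH)$.
So $\xi \mapsto Q_{\xi}$ is surjective.
It is bijective because $\dim N^2(A)$ is at most the fourth
$\ell$-adic Betti number of $A$, which is 70 (\cite{Kleiman2}, 3.5).

The heart of the proof is the following statement.

\begin{lem}
\label{KeyLemma}
Every Lorentzian form in $\cQ(\HH)$ belongs to $\cC$.
\end{lem}

We admit it for the moment.
By Lemma \ref{LemmaHodgeIndex}, it shows that $Q_Z \in \cC$ for every
irreducible surface $Z \subset A$.
Since $\cC$ is closed, we obtain the first assertion.

If $\xi$ is nef, then $Q_{\xi} \geq 0$ on $\cP$, because the square of
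a nef divisor class is pseudoeffective.
Conversely, suppose that $Q_{\xi} \geq 0$ on $\cP$.
An abelian surface $S \subset A$ is the reduced identity component of
the kernel of a surjection
$(v^{\dagger}, w^{\dagger}) : A \to E^2$.
Hence $[vv^{\dagger}] \cdot [ww^{\dagger}]$ is a positive multiple of
the class of $S$, and $\xi \cdot S \geq 0$ by (\ref{Bilinear}).
By the first assertion, $\xi$ is nef.
This proves the second assertion.

For an isogeny $g : A \to A$, we have $g \cdot \xi = g_{\ast}\xi$.
Consequently,
\begin{equation}
\label{Equivariance}
(g \cdot \xi) \cdot (g \cdot \xi') = \deg(g)\ \xi \cdot \xi', \qquad
g \cdot [g^{\dagger}xg]^2 = \deg(g)\,[x]^2.
\end{equation}
The degree extends to a nonnegative multiplicative polynomial function
on $M_4(\HH)$ (\cite{Mumford}, \S 19), and it is equal to 1 on
the compact group $U$.
Since the isogenies are Zariski dense, (\ref{Equivariance}) holds for
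all $g \in \GL_4(\HH)$.
For $e = \mathrm{diag}(1,1,0,0)$, the form attached to
$\frac{1}{2}[1-e]^2 = \theta_3\theta_4$ is $q_e$.
By (\ref{Equivariance}) applied to $U$, the same is true for every
projector $e$ of rank 2.
Taking $e = (1 \pm a)/2$ and adding, we get $Q_{\delta_a} = d_a$.
So $\Delta$ corresponds to $\cD(\HH)$, and
$\delta_a \cdot \delta_b = \frac{1}{4}(d_a(1) + d_a(b))$
has the stated values by (\ref{Vertices}).
The formula for $\Psef^2(A) \cap \Delta$ is Lemma \ref{LemmaConvexity}.
Since $\Gamma$ fixes $\Delta$ and preserves the intersection pairing,
we have $\xi \cdot \xi' = \xi \cdot \pi(\xi')$ for $\xi \in \Delta$
and all $\xi'$.
Hence Lemma \ref{LemmaConvexity} also gives the formula for
$\Nef^2(A) \cap \Delta$.
This proves the third assertion.

By the first two assertions, both cones are stable under
$\GL_4(\HH)$, and $\Psef^2(A) \subset \Nef^2(A)$.
The class $\theta^2$ is twice the sum of the six coordinate surfaces,
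so $Q_{\theta^2} = 2\sigma$.
If $\xi$ is in the interior of $\Nef^2(A)$, then
$\xi - \epsilon\theta^2$ is nef for some $\epsilon > 0$.
Thus $Q_{\xi} \geq 2\epsilon\sigma$ on $\cP$, and the fourth assertion
follows from Claim \ref{ClaimScaling} below.

We turn to $\alpha_{\pm}$. Multiplying quaternions, we find
\begin{align*}
[I_1J_1] &= -\theta_1 - \theta_2 + \theta_3 + \theta_4, &
[I_2J_1] &= -\eta_{14} - \eta_{23}, \\
[I_1J_2] &= \eta_{14} - \eta_{23}, &
[I_2J_2] &= -\theta_1 + \theta_2 - \theta_3 + \theta_4, \\
[I_1J_3] &= -\eta_{13} - \eta_{24}, &
[I_2J_3] &= \eta_{12} - \eta_{34}.
\end{align*}
By (\ref{Relations}), it follows that
$$ \sum_{j=1}^{3} \big( [I_1J_j]^2 - [I_2J_j]^2 \big)
   = 6(\theta_1\theta_2 + \theta_3\theta_4
       - \theta_1\theta_3 - \theta_2\theta_4 - \eta_{14}\eta_{23}). $$
As $3\theta^2 = 6\sum_{i<j}\theta_i\theta_j$, we get
$6\,\alpha_{\pm} \cdot \xi = f_{\pm}(Q_{\xi})$, where
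$$ f_{\pm}(Q) := 3Q(1)
   \pm \sum_{j=1}^{3} \big( Q(I_1J_j) - Q(I_2J_j) \big). $$
Only diagonal entries occur here, so $f_{\pm} = f_{\pm} \circ \pi$.
Moreover
$$ f_{\pm}(D_{1,r}) = 9 \pm 3(\lambda_1 - \lambda_2). $$
By (\ref{Coordinates}), $|\lambda_1 - \lambda_2| \leq 3$ for $r = w^a$.
Hence $f_{\pm}(d_a) \geq 0$ for all $a$, and $f_{\pm} \geq 0$ on $\cC$
by Lemma \ref{LemmaConvexity}.
This proves the fifth assertion.
\end{proof}

It remains to prove Lemma \ref{KeyLemma}.
The argument is linear algebra, and does not use
Proposition \ref{PreciseForm}.

\begin{proof}[Proof of Lemma \ref{KeyLemma}]
In the first two claims, $F$ is either $\R$ or $\HH$.
We call $Q \in \cQ(F)$ {\it strictly positive} if
$Q \geq \epsilon\sigma$ on $\cP$ for some $\epsilon > 0$.

\begin{claim}
\label{ClaimPerturbation}
Every nonzero Lorentzian form $Q \in \cQ(F)$ is a limit of
strictly positive Lorentzian forms.
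\end{claim}

\begin{proof}[Proof of Claim \ref{ClaimPerturbation}]
Put $L(x) = Q(1,x)$.
By (\ref{Bilinear}), we have $L \geq 0$ on $\cP$ and $L(1) > 0$.
Since $Q$ has only one positive eigenvalue, $Q \leq 0$ on
the hyperplane $L = 0$. We define
$$ T(x) := L\big( (\tr x)\,x - x^2 \big). $$
The matrix $(\tr x)\,x - x^2$ vanishes for $x = vv^{\dagger}$.
For $x \in \cP$, it belongs to $\cP$ and has trace $\sigma(x)$.
Hence $T \in \cQ(F)$, and $T \geq 0$ on $\cP$.
On the hyperplane $L = 0$, we have $T(x) = -L(x^2) \leq 0$.
Therefore, for all $\epsilon > 0$, the form $Q' = Q + \epsilon T$ is
nonpositive on a hyperplane, and it is Lorentzian.

By polarization, $T(1,x) = L(x) + \frac{1}{2}L(1)\tr x$.
So $L'(x) = Q'(1,x)$ satisfies $L'(x) \geq \kappa \tr x$ on $\cP$ with
$\kappa = \frac{1}{2}\epsilon L(1) > 0$.
We apply the same construction to $Q'$.
The resulting form $T'$ satisfies $T' \geq \kappa\sigma$ on $\cP$.
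Hence $Q' + \epsilon T'$ is Lorentzian and strictly positive,
and it tends to $Q$ as $\epsilon \to 0$.
\end{proof}

\begin{claim}
\label{ClaimScaling}
If $Q \in \cQ(F)$ is strictly positive, then $g \cdot Q \in \cD(F)$
for some $g \in \GL_4(F)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ClaimScaling}]
Let $G$ be the group of matrices having determinant $\pm 1$ as
$\R$-linear endomorphisms of $F^4$. It is closed in $M_4(F)$.
For $g \in G$, the eigenvalues $t_1 \geq \cdots \geq t_4$ of
$g^{\dagger}g$ have product 1.
Hence $t_2^3 \geq t_1^{-1}$, and
$$ (g \cdot Q)(1) = Q(g^{\dagger}g)
   \geq 2\epsilon\, t_1t_2 \geq 2\epsilon\, t_1^{2/3}. $$
So the function $g \mapsto (g \cdot Q)(1)$ on $G$ has compact sublevel
sets, and it attains its minimum at some $g_0$.
Put $Q_0 = g_0 \cdot Q$.
If $x$ is Hermitian of trace zero, then $\exp(tx) \in G$.
Thus $Q_0(\exp(2tx))$ has a minimum at $t = 0$,
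which gives $Q_0(1,x) = 0$.
Hence $Q_0$ is balanced, and we apply Lemma \ref{LemmaDiagonal}.
\end{proof}

We equip $W$ with the inner product $(r,y) = \sum_a r_a y_a$.

\begin{claim}
\label{ClaimBall}
If $y \in W$ and $y_a \geq -2$ for all $a$, then $(y,y) \leq 72$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ClaimBall}]
Let $y$ correspond to $(\lambda,\mu,\nu)$.
Since $\lambda$ has three coordinates with sum zero,
$\sum_i \lambda_i^4 = \frac{1}{2}|\lambda|^4$,
and similarly for $\mu$ and $\nu$. Hence
\begin{align*}
\sum_{i,j} (\lambda_i - \mu_j)^2 &= 3|\lambda|^2 + 3|\mu|^2, \\
\sum_{i,j} (\lambda_i - \mu_j)^3
  &= 3\sum_i \lambda_i^3 - 3\sum_j \mu_j^3, \\
\sum_{i,j} (\lambda_i - \mu_j)^4
  &= \tfrac{3}{2}|\lambda|^4 + 6|\lambda|^2|\mu|^2
     + \tfrac{3}{2}|\mu|^4.
\end{align*}
Put $m = (y,y)$. Summing over the cyclic permutations of
$\lambda, \mu, \nu$, we obtain
\begin{equation}
\label{Moments}
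m = 6(|\lambda|^2 + |\mu|^2 + |\nu|^2), \quad
\sum_a y_a = \sum_a y_a^3 = 0, \quad
\sum_a y_a^4 = \frac{m^2}{12}.
\end{equation}
Every $a$ belongs to a triple $\{ I_iJ_j, J_jK_l, K_lI_i \}$,
and the three corresponding coordinates of $y$ have sum zero.
So $-2 \leq y_a \leq 4$. Therefore
\begin{align*}
0 &\leq \sum_a (y_a + 2)(4 - y_a)(y_a - 1)^2 \\
  &= \sum_a (-y_a^4 + 4y_a^3 + 3y_a^2 - 14y_a + 8) \\
  &= -\frac{m^2}{12} + 3m + 216 = \frac{(72 - m)(m + 36)}{12}.
\end{align*}
Hence $m \leq 72$.
\end{proof}

\begin{claim}
\label{ClaimPolytope}
If $r \in W$ and $r_a \leq 1$ for all $a$,
then $r$ is in the convex hull of the vectors $w^a$.
\end{claim}

\begin{proof}[Proof of Claim \ref{ClaimPolytope}]
Suppose the contrary.
The convex hull is compact and contains $0$.
So there is $y \in W$ with $(r,y) < -36$ and $(w^a,y) \geq -36$
for all $a$.
By (\ref{Coordinates}) and the first formula of (\ref{Moments}),
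we have $(w^a,y) = 18\,y_a$. Thus $y_a \geq -2$ for all $a$.
Claim \ref{ClaimBall}, applied to $y$ and to $-2r$, gives
$(y,y) \leq 72$ and $(r,r) \leq 18$.
By the Cauchy-Schwarz inequality $|(r,y)| \leq 36$, a contradiction.
\end{proof}

Now let $Q \in \cQ(\HH)$ be a nonzero Lorentzian form.
The cone $\cC$ is closed and stable under $\GL_4(\HH)$.
By Claim \ref{ClaimPerturbation} and Claim \ref{ClaimScaling},
we may assume that $Q \in \cD(\HH)$.
Since $Q(1) > 0$, we may rescale it so that $Q = D_{1,r}$.
A diagonal form with only one positive eigenvalue has only one positive
diagonal entry. Hence $r_a - 1 = Q(a) \leq 0$ for all $a$.
By Claim \ref{ClaimPolytope}, $Q$ is a convex combination of the forms
$D_{1,w^a} = \frac{3}{4}d_a$, which belong to $\cC$.

This proves Lemma \ref{KeyLemma}, and with it
Proposition \ref{PreciseForm} and Theorem \ref{MainTheorem}.
\end{proof}

\begin{rem}
\label{RemarkScaling}
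Claim \ref{ClaimScaling} is a minimization argument of the kind used by
Kempf-Ness and in operator scaling (\cite{KempfNess}, \cite{Gurvits}).
Reduction to a polytope by scaling and diagonalization is also
a known way to prove the separability criterion for two qubits
(\cite{LMO}).
Claim \ref{ClaimBall} uses the polynomial method for spherical designs
(\cite{DGS}).
\end{rem}

\section{An analogue for arbitrary elliptic curves}
\label{SectionArbitrary}

If $E$ is not supersingular, $E^4$ has fewer divisor classes,
and the Hodge index theorem gives fewer inequalities.
Nevertheless, the ten classes $\theta_i, \eta_{ij}$ are enough to
transfer nefness from the supersingular case.

\begin{thm}
\label{TheoremArbitrary}
Let $E$ be an elliptic curve over an algebraically closed field of
any characteristic.
\begin{enumerate}
\item Let $\alpha$ be a homogeneous quadratic polynomial with real
  coefficients in the symbols $\theta_i, \eta_{ij}$.
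  Suppose that $\alpha$ defines a nef class on $E_0^4$ for one
  supersingular elliptic curve $E_0$, in some characteristic.
  Then $\alpha$ defines a nef class on $E^4$.
\item For all $n, c$ with $2 \leq c \leq n-2$, there are classes of
  integral cycles $\beta_+ \in \Nef^c(E^n)$ and
  $\beta_- \in \Nef^{n-c}(E^n)$ with $\beta_+ \cdot \beta_- = -2$.
  Neither of them is pseudoeffective.
\end{enumerate}
\end{thm}

\begin{proof}
There is a linear form $f$ on $\cQ(\R)$, depending only on
the polynomial $\alpha$, such that $\alpha \cdot \xi = f(Q_{\xi})$ on
the fourth power of any elliptic curve.
Let $\cC_{\R} \subset \cQ(\R)$ be the image of $\cC$ under restriction
to $\Herm_4(\R)$. It is a convex cone stable under $\GL_4(\R)$.
By Proposition \ref{PreciseForm} for $E_0$, we have $f \geq 0$ on
$\cC_{\R}$.
By Lemma \ref{LemmaHodgeIndex}, it is enough to show that every nonzero
Lorentzian $Q \in \cQ(\R)$ is in the closure of $\cC_{\R}$.

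By Claim \ref{ClaimPerturbation} and Claim \ref{ClaimScaling},
we may assume that $Q \in \cD(\R)$ has coordinates $(1,\lambda,\mu)$.
As before, the Lorentzian condition gives
$\lambda_i - \mu_j \leq 1$ for all $i,j$.
Put $m = \max_i \lambda_i$ and $m' = \max_j (-\mu_j)$,
so that $m + m' \leq 1$. Then
\begin{align*}
(1,\lambda,\mu)
 = {} & \sum_i \frac{m - \lambda_i}{3}\,(1, -\varepsilon_i, 0)
      + \sum_j \frac{m' + \mu_j}{3}\,(1, 0, \varepsilon_j) \\
      & + (1 - m - m')\,(1,0,0),
\end{align*}
and all coefficients are nonnegative.
By (\ref{Vertices}) and (\ref{Coordinates}), the forms with coordinates
$(1,-\varepsilon_i,0)$ and $(1,0,\varepsilon_j)$ are the restrictions of
$\frac{3}{4}d_a$ for $a = K_1I_i$ and $a = J_jK_1$.
The form $(1,0,0)$ is the average of the three forms
$(1,0,\varepsilon_j)$.
Hence $Q \in \cC_{\R}$, which proves the first assertion.

In particular, by Proposition \ref{PreciseForm}, the classes
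$\alpha_{\pm}$ are nef on $E^4$.
Let $\varphi : E^n \to E^4$ be the projection to the first four
factors, and $\theta_i$ the pullback of the origin from the $i$-th
factor. We put
$$ \beta_+ = \varphi^{\ast}\alpha_+ \cdot \theta_5 \cdots \theta_{c+2},
   \qquad
   \beta_- = \varphi^{\ast}\alpha_- \cdot \theta_{c+3} \cdots \theta_n, $$
where an empty product is 1.
Intersection with $\theta_i$ preserves the classes of effective cycles,
because the origin may be replaced by a general point of $E$.
The map $\varphi_{\ast}$ also preserves them.
By the projection formula, $\beta_+$ and $\beta_-$ are nef,
and $\beta_+ \cdot \beta_- = -2$ by (\ref{Negative}).
Each of them has negative intersection with a nef class,
so neither is pseudoeffective.
\end{proof}

\begin{rem}
For $k = \C$, Theorem \ref{TheoremArbitrary} gives a proof without
differential forms of the negative answer found in \cite{DELV}.
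For $k = \overline{\mathbb F}_p$, it applies to ordinary as well as
supersingular curves, with no restriction on $p$.
\end{rem}

\begin{thebibliography}{DELV}

\bibitem[AV]{AleskerVerbitsky}
S. Alesker, M. Verbitsky,
{\it Plurisubharmonic functions on hypercomplex manifolds and
HKT-geometry}, J. Geom. Anal. {\bf 16} (2006).

\bibitem[BaH]{BabaeeHuh}
F. Babaee, J. Huh,
{\it A tropical approach to a generalized Hodge conjecture for positive
currents}, Duke Math. J. {\bf 166} (2017).

\bibitem[BrH]{BrandenHuh}
P. Br\"and\'en, J. Huh,
{\it Lorentzian polynomials}, Ann. of Math. {\bf 192} (2020).

\bibitem[DELV]{DELV}
O. Debarre, L. Ein, R. Lazarsfeld, C. Voisin,
{\it Pseudoeffective and nef classes on abelian varieties},
Compos. Math. {\bf 147} (2011); arXiv:1003.3183.

\bibitem[DGS]{DGS}
P. Delsarte, J.-M. Goethals, J. J. Seidel,
{\it Spherical codes and designs}, Geom. Dedicata {\bf 6} (1977).

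\bibitem[FL]{FulgerLehmann}
M. Fulger, B. Lehmann,
{\it Positive cones of dual cycle classes},
Algebr. Geom. {\bf 4} (2017); arXiv:1408.5154.

\bibitem[Gu]{Gurvits}
L. Gurvits,
{\it Classical complexity and quantum entanglement},
J. Comput. System Sci. {\bf 69} (2004).

\bibitem[Ha]{Hartshorne}
R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem[Huh]{Huh}
J. Huh,
{\it Milnor numbers of projective hypersurfaces and the chromatic
polynomial of graphs}, J. Amer. Math. Soc. {\bf 25} (2012).

\bibitem[Hun]{Hunt}
G. A. Hunt,
{\it A theorem of Elie Cartan}, Proc. Amer. Math. Soc. {\bf 7} (1956).

\bibitem[KN]{KempfNess}
G. Kempf, L. Ness,
{\it The length of vectors in representation spaces},
Lecture Notes in Math. {\bf 732}, Springer, 1979.

\bibitem[Kl1]{Kleiman1}
S. L. Kleiman,
{\it Toward a numerical theory of ampleness},
Ann. of Math. {\bf 84} (1966).

\bibitem[Kl2]{Kleiman2}
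S. L. Kleiman,
{\it Algebraic cycles and the Weil conjectures},
in: Dix expos\'es sur la cohomologie des sch\'emas,
North-Holland, 1968.

\bibitem[Ko]{Kostant}
B. Kostant,
{\it On convexity, the Weyl group and the Iwasawa decomposition},
Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1973).

\bibitem[LMO]{LMO}
J. M. Leinaas, J. Myrheim, E. Ovrum,
{\it Geometrical aspects of entanglement},
Phys. Rev. A {\bf 74} (2006).

\bibitem[Li]{Li}
Q. Li,
{\it Pseudo-effective and nef cones on spherical varieties},
Math. Z. {\bf 280} (2015).

\bibitem[Lip]{Lipman}
J. Lipman,
{\it Desingularization of two-dimensional schemes},
Ann. of Math. {\bf 107} (1978).

\bibitem[Ma]{Manivel}
L. Manivel,
{\it Configurations of lines and models of Lie algebras},
J. Algebra {\bf 304} (2006).

\bibitem[Mu]{Mumford}
D. Mumford, {\it Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Ot]{Ottem}
J. C. Ottem,
{\it Nef cycles on some hyperk\"ahler fourfolds}, arXiv:1505.01477.

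\bibitem[Re]{Rempel}
M. Rempel,
{\it Cycles positifs dans les vari\'et\'es ab\'eliennes},
arXiv:1109.2483.

\bibitem[ST]{SingerThorpe}
I. M. Singer, J. A. Thorpe,
{\it The curvature of 4-dimensional Einstein spaces},
in: Global analysis, Univ. of Tokyo Press, 1969.

\end{thebibliography}

\end{document}
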